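# Universal families of compacta of transfinite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classes of metrizable compacta whose small or large transfinite inductive dimension is at most a given infinite countable ordinal $\alpha$. Olszewski proved in 1994 that these classes have no universal element if $\alpha$ is a limit ordinal. We settle the remaining case: for both dimensions, there is no universal element at any infinite successor ordinal either. More precisely, for every infinite countable $\alpha$ the least size of a universal family is the dominating number $\mathfrak d$.

*Classification:* 54F45, 54C25, 55M10, 03E17.

*Keywords:* Transfinite inductive dimension, universal space, metrizable compactum, partition, compactification, dominating number.

## 1 Introduction

Let $\mathcal C$ be a class of separable metrizable spaces. A family $\mathcal U\subseteq\mathcal C$ is *universal* if every member of $\mathcal C$ embeds into a member of $\mathcal U$. We write $u(\mathcal C)$ for the least size of such a family, so $u(\mathcal C)=1$ means that $\mathcal C$ has a *universal element*.

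We are concerned with the classes $\mathcal K(\operatorname{ind},\alpha)$ and $\mathcal K(\operatorname{Ind},\alpha)$ of all metrizable compacta whose small, respectively large, transfinite inductive dimension is at most $\alpha$. For finite $\alpha$ they coincide, and the Menger compactum is a universal element. The problem is whether universal elements exist for infinite countable $\alpha$.

Universal spaces in transfinite dimension theory were studied by Luxemburg [9] and Pol [13]. Pol showed that the class of all separable metrizable spaces with $\operatorname{ind}\le\alpha$ always has a universal element. Olszewski [10] proved that for *limit* $\alpha$ there is none in $\mathcal K(\operatorname{ind},\alpha)$, in $\mathcal K(\operatorname{Ind},\alpha)$, or among separable metrizable spaces with $\operatorname{Ind}\le\alpha$. In [11] he showed that for $\alpha=\omega$, where the two classes of compacta coincide, $u$ equals $\mathfrak d$, the least size of a dominating family in $\omega^\omega$. To our knowledge, the successor case has remained open. We prove that
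$$u(\mathcal K(\operatorname{ind},\alpha))=u(\mathcal K(\operatorname{Ind},\alpha))=\mathfrak d\qquad\text{whenever }\omega\le\alpha<\omega_1$$
(Theorem 6.2). So, for countable $\alpha$, universal compacta exist exactly when $\alpha$ is finite.

In Section 2 we assign an ordinal *order* to cohomology classes. It is a cohomological variant of Borst's rank of essential families [2], and it provides all our lower bounds on dimension.

In Section 3 we treat the large dimension. We build compacta $X_h$, $h\in\omega^\omega$, such that a single space of the given dimension contains $X_h$ only for a bounded set of functions $h$ (Theorem 3.4). The idea of diagonalizing against such a bound is Olszewski's.

The small dimension is harder, because a compactum with $\operatorname{ind}\le\alpha$ may have much larger $\operatorname{Ind}$. Compacta with $\operatorname{ind}<\operatorname{Ind}$ were found by Luxemburg [7] and further studied by Chatyrko [4], but our argument needs the largest gap that is possible at all. In Section 4 we construct spaces over a torus that have many very thin partitions and yet retain almost all cohomology of the torus. In Section 5 we use them to build the compacta $X_h$ for the small dimension (Theorem 5.5).

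In Section 6 we show that $\mathfrak d$ compacta always suffice, and we draw consequences for non-compact spaces and compactifications. We do not know how much the dimension has to be raised to fit a whole class into one compactum (Question 6.5).

## 2 Cohomological order

In this section we fix the notation and relate partitions to cup products.

All spaces are separable and metrizable, and all maps are continuous. We put $I=[0,1]$ and $\mathbb T=\mathbb R/\mathbb Z$. "Almost all" means all but finitely many. A *partition* in $X$ between disjoint closed sets $A,A'$ is a closed set $L$ such that $X\setminus L$ is the union of two disjoint open sets, called its *sides*, one containing $A$ and the other containing $A'$.

Only the empty space has dimension $-1$. For an ordinal $\alpha$, we have $\operatorname{Ind}X\le\alpha$ if any two disjoint closed sets admit a partition with $\operatorname{Ind}<\alpha$. The definition of $\operatorname{ind}$ is the same, with one of the two sets a point. By $\operatorname{Ind}X\ge\gamma$ we mean that $\operatorname{Ind}X<\gamma$ fails.

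We use the following facts from [5, Chapter 7]. We have $\operatorname{ind}\le\operatorname{Ind}$, and the finite values of the two dimensions agree. Both dimensions are monotone on closed subsets, and on a finite disjoint union of closed sets they equal the maximum over the summands. By Levshenko's sum theorem [6], if $\lambda$ is a limit ordinal, then a finite union of closed sets with $\operatorname{Ind}<\lambda$ has $\operatorname{Ind}<\lambda$.

**Notation 2.1.** For an infinite ordinal $\alpha=\omega+\xi$ we put $\tau(\alpha)=\omega\cdot(1+\xi)$. Thus $\tau(\omega)=\omega$, $\tau(\alpha+1)=\tau(\alpha)+\omega$, and $\tau$ is continuous. All its values are limit ordinals.

The next estimate is a form of Levshenko's inequality [6].

**Observation 2.2.** If $X$ is a compactum and $\operatorname{ind}X\le\alpha$ with $\alpha$ infinite, then $\operatorname{Ind}X\le\tau(\alpha)$.

*Proof.* Given disjoint closed sets $A,A'$, cover $A$ by finitely many open sets whose closures miss $A'$ and whose boundaries have $\operatorname{ind}<\alpha$. By induction these boundaries have $\operatorname{Ind}<\tau(\alpha)$. By the sum theorem, so does the boundary of the union. ∎

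By $H^*$ we denote Čech cohomology of compact pairs with real coefficients. A *class on $Z$* is a homogeneous element $v\in H^*(Z,C)$ for some closed $C\subseteq Z$. Its restriction to a closed set $F$ is $v|F\in H^*(F,F\cap C)$. We need two kinds of classes of degree one.

- A *circle class* is the pullback of the generator of $H^1(\mathbb T)$ along a map $Z\to\mathbb T$.
- For disjoint closed $A,A'\subseteq Z$, the class $e(A,A')\in H^1(Z,A\cup A')$ is the coboundary of the characteristic function of $A'$. Equivalently, it is the pullback of the generator of $H^1(I,\partial I)$ along any map equal to $0$ on $A$ and to $1$ on $A'$.

**Observation 2.3.** If a compactum $Z$ is the union of closed sets $F$ and $F'$, and $v|F=0$ and $w|F'=0$, then $vw=0$.

*Proof.* By exactness and excision, $v$ comes from a class relative to a set containing $F$, and $w$ from a class relative to a set containing $F'$. So $vw$ comes from $H^*(Z,Z)=0$. ∎

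**Definition 2.4.** For a class $v$ on a compactum we define by recursion: $\operatorname{ord}v\ge\gamma$ if $v\ne0$ and for every ordinal $\gamma'<\gamma$ there is a circle class $c$ with $\operatorname{ord}(vc)\ge\gamma'$.

A map $\pi\colon Z\to Y$ of compacta is *$\gamma$-thick* if $\operatorname{ord}(\pi^*v)\ge\gamma$ for every nonzero class $v$ on $Y$. Here $\pi^*v\in H^*(Z,\pi^{-1}C)$ for $v\in H^*(Y,C)$.

**Observation 2.5.** The order does not depend on the sign of a class, and it has the following properties.

1. If $\operatorname{ord}(vc_1\cdots c_m)\ge\gamma$ for circle classes $c_i$, then $\operatorname{ord}v\ge\gamma+m$.
2. If $\gamma$ is a limit ordinal and $\operatorname{ord}v\ge\gamma'$ for all $\gamma'<\gamma$, then $\operatorname{ord}v\ge\gamma$.
3. If $Z'\subseteq Z$ is clopen and $\operatorname{ord}(v|Z')\ge\gamma$, then $\operatorname{ord}v\ge\gamma$.

*Proof.* The first two follow from the definition. The third follows by induction, since circle classes on $Z'$ extend to $Z$. ∎

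**Lemma 2.6.** Let $v$ be a class on a compactum $Z$.

1. If $L$ is a partition between $A$ and $A'$, and $\operatorname{ord}(v\,e(A,A'))\ge\gamma$, then $\operatorname{ord}(v|L)\ge\gamma$.
2. If $\operatorname{ord}v\ge\gamma$, then $\operatorname{Ind}Z\ge\gamma$.

*Proof.* Say that a class $c$ is *carried* by a closed set $L$ if $c|F=0$ for every closed $F$ disjoint from $L$. We claim that in this case
$$\operatorname{ord}(vc)\ge\gamma\implies\operatorname{ord}(v|L)\ge\gamma.\tag{$*$}$$
If $v|L=0$, then by continuity $v$ vanishes on a closed neighborhood of $L$, and so $vc=0$ by Observation 2.3. Hence $v|L\neq0$. For $\gamma'<\gamma$ there is a circle class $c'$ with $\operatorname{ord}(vc'c)\ge\gamma'$. By induction, $\operatorname{ord}((v|L)(c'|L))\ge\gamma'$. This proves $(*)$.

(1) A closed set disjoint from $L$ splits into two clopen parts, one missing $A$ and the other missing $A'$. The class $e(A,A')$ vanishes on both, so it is carried by $L$.

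(2) We use induction on $\gamma$. Suppose that $\operatorname{Ind}Z=\gamma'<\gamma$. Since $v\ne0$, we have $\gamma'\ge0$. Take a circle class $c$, induced by $g\colon Z\to\mathbb T$, with $\operatorname{ord}(vc)\ge\gamma'$. Let $L$ be a partition between $g^{-1}(0)$ and $g^{-1}(1/2)$ with $\operatorname{Ind}L<\gamma'$. On each side of $L$ the map $g$ omits a value, so $c$ is carried by $L$. Now $(*)$ and the induction hypothesis give $\operatorname{Ind}L\ge\gamma'$, a contradiction. ∎

## 3 Halos and the large dimension

All our spaces are obtained by letting a sequence of compacta converge to a given one, as in the construction of Smirnov's compacta [5, Chapter 7]. In this section we describe this operation and apply it to the large dimension.

**Construction 3.1 (halo).** Let $\pi_k\colon Z_k\to P$, $k\in\omega$, be maps of compacta. Their *halo* is the disjoint union $Z=P\cup\bigcup_kZ_k$ with the following topology. Let $\rho\colon Z\to P$ be the identity on $P$ and $\pi_k$ on $Z_k$. The *pieces* $Z_k$ are clopen and keep their topology. Basic neighborhoods of points of $P$ are the sets $\rho^{-1}(V)$, with $V\subseteq P$ open, minus finitely many pieces.

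The halo is a compactum, as it is a closed subspace of the product of $P$ with the one-point compactification of $\bigsqcup_kZ_k$. The map $\rho$ is a retraction. By compactness, an open subset of $Z$ that contains a closed set $F\subseteq P$ contains $\pi_k^{-1}(F)$ for almost all $k$.

We say that a closed set $S\subseteq Z$ *lies over* a closed set $F\subseteq P$ if $S\setminus\rho^{-1}(F)$ is contained in finitely many pieces.

**Lemma 3.2.** Let $Z$ be a halo over $P$.

1. Let $S$ lie over $F$, let $A,A'\subseteq S$ be disjoint closed sets, and let $F'$ be a partition in $F$ between $A\cap P$ and $A'\cap P$. Then some partition in $S$ between $A$ and $A'$ lies over $F'$.
2. If $\lambda$ is a limit ordinal, all pieces have $\operatorname{Ind}<\lambda$, and $\operatorname{Ind}P\le m<\omega$, then $\operatorname{Ind}Z\le\lambda+m$.

*Proof.* (1) Removing finitely many pieces from $S$ leaves a clopen set $S'\subseteq\rho^{-1}(F)$ such that $\rho$ maps $A\cap S'$ and $A'\cap S'$ into the respective sides of $F'$. Take the union of $S'\cap\rho^{-1}(F')$ and any partition in $S\setminus S'$ between the traces of $A$ and $A'$.

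(2) Sets lying over $\emptyset$ have $\operatorname{Ind}<\lambda$. By (1) and induction on $m$, sets lying over a set with $\operatorname{Ind}\le m$ have $\operatorname{Ind}\le\lambda+m$. ∎

**Lemma 3.3.** For every finite-dimensional compactum $Y$ and every countable ordinal $\gamma$ there is a $\gamma$-thick map $Z\to Y$ with $\operatorname{Ind}Z<\gamma+\omega$.

*Proof.* For $\gamma=0$ take the identity. A $\gamma$-thick map to $Y\times\mathbb T$ followed by the projection to $Y$ is $(\gamma+1)$-thick, by the Künneth formula and Observation 2.5(1). For limit $\gamma$ choose $\gamma_k\nearrow\gamma$ and take the halo of $\gamma_k$-thick maps to $Y$ given by induction. Its retraction is $\gamma$-thick by Observation 2.5(2) and (3). Lemma 3.2(2) gives the bound on its dimension. ∎

Every space $U$ has a *separating sequence*, that is, maps $f_i\colon U\to I$, $i\in\omega$, such that for any disjoint compact sets $K,K'\subseteq U$ some $f_i$ is $0$ on a neighborhood of $K$ and $1$ on a neighborhood of $K'$. It suffices to take Urysohn functions for all pairs of finite unions of sets from a countable base that have disjoint closures.

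**Theorem 3.4.** Let $\alpha$ be an infinite countable ordinal. There are compacta $X_h$, $h\in\omega^\omega$, with $\operatorname{Ind}X_h\le\alpha$ and the following property. For every space $U$ with $\operatorname{Ind}U\le\alpha$ there is $g\in\omega^\omega$ such that whenever $X_h$ embeds into $U$, we have $h(N)<g(N)$ for almost all $N$.

*Proof.* Write $\alpha=\lambda+n$ with $\lambda$ a limit ordinal and $n\in\omega$. Fix a strictly increasing sequence $\gamma_k\nearrow\lambda$. Put $P=I^{n+1}$, and let $\Gamma_N\subseteq P$ be the finite set of points with all coordinates in $2^{-N}\mathbb Z$.

By Lemma 3.3 there is a $\gamma_{h(N)}$-thick map $\pi_N\colon Z_N\to P$ with $\operatorname{Ind}Z_N<\lambda$. Let $Z_N'$ be obtained from $Z_N$ by collapsing each of the fibers over $\Gamma_N$ to a point. Let $X_h$ be the halo of the induced maps $Z_N'\to P$.

*The dimension of $X_h$.* We have $\operatorname{Ind}Z'_N\le\operatorname{Ind}Z_N$. Indeed, two disjoint closed subsets of $Z'_N$ can be enlarged so that together they contain all the collapsed points. A partition between their preimages then descends homeomorphically to a partition in $Z_N'$.

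By a *dyadic polyhedron* we mean a subcomplex of the cubical subdivision of $P$ with vertex set $\Gamma_N$, for some $N$. A set lying over a zero-dimensional dyadic polyhedron is countable outside finitely many pieces, so it has $\operatorname{Ind}<\lambda$. In a dyadic polyhedron of dimension $m\ge1$, any two disjoint closed sets admit a partition that is a dyadic polyhedron of dimension less than $m$. By Lemma 3.2(1) and induction, a set lying over an $m$-dimensional dyadic polyhedron has $\operatorname{Ind}\le\lambda+(m-1)$. Hence $\operatorname{Ind}X_h\le\lambda+n$.

*The function $g$.* Let $(f_i)$ be a separating sequence of $U$. For each $s=(i_1,\dots,i_{n+1})\in\omega^{n+1}$ choose sets
$$U=L^s_0\supseteq L^s_1\supseteq\dots\supseteq L^s_n$$
such that $L_l^s$ is a partition in $L^s_{l-1}$ between the traces of $f_{i_l}^{-1}(0)$ and $f_{i_l}^{-1}(1)$, and $\operatorname{Ind}L^s_l\le\lambda+(n-l)$.

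For each $N$ put $r=|\Gamma_N|+1$. For $j=1,\dots,r$ choose a partition $L^{s,N,j}$ in $L_n^s$, with $\operatorname{Ind}<\lambda$, between the traces of $\{f_{i_{n+1}}\le(j-1)/r\}$ and $\{f_{i_{n+1}}\ge j/r\}$. These $r$ partitions are pairwise disjoint. Choose $g(N)$ so that $\operatorname{Ind}L^{s,N,j}<\gamma_{g(N)}$ for all $j$ and all $s\in\{0,\dots,N\}^{n+1}$.

*The estimate.* Suppose that $X_h\subseteq U$. Let $A_l,A_l'$ be the $l$-th pair of opposite faces of $P$. Choose $s$ so that each $f_{i_l}$ is $0$ near $A_l$ and $1$ near $A_l'$. Let $N\ge\max s$ be so large that $f_{i_l}$ takes these values also on the parts of $Z_N'$ over $A_l$ and $A_l'$. Let $\varphi\colon Z_N\to Z_N'\subseteq U$ be the quotient map.

One of the sets $L^{s,N,j}$ misses all the collapsed points. We denote it by $L^s_{n+1}$. For $1\le l\le n+1$, the set $\varphi^{-1}(L_l^s)$ is a partition in $\varphi^{-1}(L^s_{l-1})$ between the traces of $\pi_N^{-1}(A_l)$ and $\pi_N^{-1}(A'_l)$.

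The product of the classes $e(A_l,A_l')$ generates $H^{n+1}(P,\partial P)$, so its pullback to $Z_N$ has order at least $\gamma_{h(N)}$. Applying Lemma 2.6(1) $n+1$ times, we see that the class $1$ on $\varphi^{-1}(L^s_{n+1})$ has order at least $\gamma_{h(N)}$. The map $\varphi$ embeds this compactum into $L^s_{n+1}$. Lemma 2.6(2) now gives $\gamma_{h(N)}<\gamma_{g(N)}$, that is, $h(N)<g(N)$. ∎

## 4 Thin partitions

In this section we construct finite-dimensional compacta over a torus in which any finitely many small balls are cut off by partitions consisting of tiny parts. The size of each partition is comparable to that of its ball, no matter how many balls there are. The loss of cohomology is controlled by a family of closed forms, which we construct first.

We fix $M\ge2$ and the flat torus $P=\mathbb T^M$. Balls are open, and $cB$ is the ball $B$ with its radius multiplied by $c$. For $0\le j\le M$ we put
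$$a_j=2\cdot5^{M(M-j)},\qquad R_j=3^ja_0,\qquad R=R_M+1.$$
A ball $B$ is *small* if $RB$ has radius less than $1/4$.

**Lemma 4.1.** Let $(B_i)_{i\in J}$ be a finite family of small balls, and let $\zeta$ be a smooth closed $1$-form on $P$. There are smooth closed $1$-forms $\zeta_\sigma$ on $P$, indexed by the sets $\sigma\subseteq J$ with $|\sigma|\le M$, such that $\zeta_\emptyset=\zeta$ and for every $i\in\sigma$:

1. $\zeta_\sigma=\zeta_{\sigma\setminus\{i\}}$ on $a_{|\sigma|}B_i$, in particular on $2B_i$;
2. $\zeta_\sigma=0$ outside $R_{|\sigma|}B_i$, in particular outside $R_MB_i$.

*Proof.* We use induction on $j=|\sigma|\ge1$. Define a closed form $\eta$ on $\bigcup_{i\in\sigma}a_{j-1}B_i$ by putting $\eta=\zeta_{\sigma\setminus\{i\}}$ on $a_{j-1}B_i$. This is consistent: on the overlap of the balls with indices $i\ne i'$, both prescriptions equal $\zeta_{\sigma\setminus\{i,i'\}}$ by (1).

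Start with the balls $a_jB_i$, $i\in\sigma$. Whenever the doubles of two current balls meet, dilate the larger one by the factor $5$ and discard the other, which is now covered. After at most $M-1$ steps we have balls $D_l$ with pairwise disjoint doubles, and every $a_jB_i$ is contained in one of them. Since $a_{j-1}=5^Ma_j$, each $2D_l$ lies in the domain of $\eta$.

Write $\eta=d\theta_l$ on $2D_l$. Let $\chi_l$ be a smooth function with compact support in $2D_l$ that equals $1$ on $D_l$. Then
$$\zeta_\sigma=\sum_ld(\chi_l\theta_l)$$
satisfies (1). We still have to choose the additive constants of the functions $\theta_l$ so that (2) holds. For $j=1$ any choice works.

Let $j\ge2$. For every $i\in\sigma$, the form $\eta$ vanishes outside $R_{j-1}B_i$. Indeed, $a_{j-1}B_i\subseteq R_{j-1}B_i$, and on the other balls we use (2) for the sets $\sigma\setminus\{i'\}$, which contain $i$. If $\eta=0$, we put $\theta_l=0$. Otherwise let $B_i$ be a ball of the least radius with $i\in\sigma$, and let $S$ be the closure of $R_{j-1}B_i$.

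The balls $2D_l$ and $S$ have radii less than $1/4$, so $2D_l\setminus S$ lifts to the difference of an open and a closed round ball in $\mathbb R^M$. Since $M\ge2$, this set is connected or empty. As $d\theta_l=0$ on it, we may choose $\theta_l$ to vanish there. Then $\zeta_\sigma$ vanishes outside $R_{j-1}B_i$. A point where $\eta\ne0$ belongs to $R_{j-1}B_{i'}$ for every $i'\in\sigma$. Hence $R_{j-1}B_i\subseteq3R_{j-1}B_{i'}=R_jB_{i'}$, which gives (2). ∎

**Proposition 4.2.** Let $(B_i)_{i\in J}$ be a finite family of small balls and let $\delta>0$. There are a finite-dimensional compactum $Y$ and a map $\pi\colon Y\to P$ with the following properties.

1. For every $i$, some partition in $Y$ between $\pi^{-1}(\overline{B_i})$ and $\pi^{-1}(P\setminus RB_i)$ is a finite disjoint union of closed sets whose images in $P$ have diameter less than $\delta$.
2. Let $v$ be a class on a closed set $F\subseteq P$ such that $v\cdot(z|F)\ne0$ for some $z\in H^1(P)$. Then the pullback of $v$ to $\pi^{-1}(F)$ is nonzero.

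*Proof.* We choose open sets $G_i\subseteq P$, $i\in J$, such that

- each $P\setminus G_i$ is a finite disjoint union of closed cubes of diameter less than $\delta$;
- each point lies in at most $M$ of the sets $G_i$.

These are the shifted grids of Kolmogorov and Ostrand [12]. Translate the walls of a fine cubical grid by distinct small multiples of $(1,\dots,1)$, one for each $i$, and thicken them so little that parallel walls remain disjoint.

Let $Y\subseteq P\times I^J$ consist of the points $(p,t)$ such that for every $i$
$$t_i=1\ \text{ if }p\in2B_i,\qquad t_i=0\ \text{ if }p\notin\overline{R_MB_i},\qquad t_i\in\{0,1\}\ \text{ if }p\in G_i.$$
Each condition is imposed over an open subset of $P$, so $Y$ is closed. Let $\pi$ be the projection. The partition $\{t_i=1/2\}$ projects into $P\setminus G_i$, and this proves (1).

For (2) we use sheaf cohomology [3]. The fiber $Y_p$ is a product of sets of the form $I$, $\{0,1\}$, $\{0\}$, $\{1\}$, so it has no cohomology in positive degrees. The sheaf $\mathcal F=\pi_*\mathbb R$ has stalks $H^0(Y_p)$. Let $v\in H^q(F,C)=H^q_c(E;\mathbb R)$, where $E=F\setminus C$. By proper base change and the Leray spectral sequence,
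$$H^q(\pi^{-1}F,\pi^{-1}C)=H^q_c(E;\mathcal F|E),$$
and $\pi^*$ is induced by the unit $\mathbb R\to\mathcal F$.

Let $\zeta$ be a closed form representing $z$, and let $\mathcal Z$ be the sheaf of smooth closed $1$-forms on $P$. We claim that there is a homomorphism of sheaves $\mathcal F\to\mathcal Z$ sending $1$ to $\zeta$.

For $|\sigma|\le M$ put $G_\sigma=\bigcap_{i\in\sigma}G_i$, with $G_\emptyset=P$. The monomial $t_\sigma=\prod_{i\in\sigma}t_i$ is locally constant on $\pi^{-1}(G_\sigma)$, so it is a section of $\mathcal F$ over $G_\sigma$. Let $\mathcal M$ be the direct sum of the constant sheaves on the open sets $G_\sigma$, extended by zero, with generators $[\sigma]$. We have homomorphisms
$$\mathcal M\to\mathcal F,\quad[\sigma]\mapsto t_\sigma,\qquad\qquad\mathcal M\to\mathcal Z,\quad[\sigma]\mapsto\zeta_\sigma,$$
where the forms $\zeta_\sigma$ come from Lemma 4.1.

The stalk $\mathcal M_p$ is the space of all multilinear polynomials in the variables $t_i$ with $p\in G_i$, because there are at most $M$ such variables. It maps onto $H^0(Y_p)$. The kernel is spanned by the elements

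- $[\sigma]-[\sigma\setminus\{i\}]$, where $i\in\sigma$ and $p\in G_\sigma\cap2B_i$;
- $[\sigma]$, where $i\in\sigma$ and $p\in G_\sigma\setminus\overline{R_MB_i}$.

By Lemma 4.1 these elements map to the zero germ in $\mathcal Z_p$. So the second homomorphism factors through the first, which proves the claim.

Now suppose that $\pi^*v=0$. By the claim, the product of $v$ with the section $\zeta$ vanishes in $H^q_c(E;\mathcal Z|E)$. The connecting homomorphism of the exact sequence
$$0\to\mathbb R\to\mathcal C^\infty\xrightarrow{\,d\,}\mathcal Z\to0,$$
restricted to $E$, sends this product to $\pm v\cdot(z|F)$. Hence $v\cdot(z|F)=0$. ∎

## 5 The small dimension

In this section we first use thin partitions to build thick maps whose domains have low small dimension. Then we arrange the resulting spaces into chains.

For an infinite countable ordinal $\beta$ we consider the following statement.

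> $(T_\beta)$ For every finite-dimensional compactum $Y$ and every $\gamma<\tau(\beta)$ there is a $\gamma$-thick map $Z\to Y$ with $\operatorname{ind}Z\le\beta$.

**Lemma 5.1.** Assume $(T_\beta)$. Let $F_1,\dots,F_n$ be closed subsets of $\mathbb T^M$, $M\ge2$, with union $F$. There is a halo $Z$ over $F$ with pieces $Z_{j,k}$, where $1\le j\le n$ and $k\in\omega$, such that $\rho(Z_{j,k})\subseteq F_j$ and the following hold.

1. $\operatorname{ind}Z\le\beta+1$.
2. Let $v$ be a class on $F_j$ with $v\cdot(z|F_j)\ne0$ for some $z\in H^1(\mathbb T^M)$. Then for every $k_0$, the pullback of $v$ to $F_j\cup\bigcup_{k\ge k_0}Z_{j,k}$ has order at least $\tau(\beta)$.

*Proof.* Let $B_0,B_1,\dots$ be the small balls with rational centers and radii. Let $\pi_k\colon Y_k\to\mathbb T^M$ be given by Proposition 4.2 for $B_0,\dots,B_k$ and $\delta=2^{-k}$. Choose $\gamma_k\nearrow\tau(\beta)$ and $\gamma_k$-thick maps $Z_{j,k}\to\pi_k^{-1}(F_j)$ with $\operatorname{ind}Z_{j,k}\le\beta$. Let $Z$ be the halo of their compositions with the maps $\pi_k$.

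In (2), the pullback of $v$ to $\pi_k^{-1}(F_j)$ is nonzero, so its pullback to $Z_{j,k}$ has order at least $\gamma_k$. We conclude by Observation 2.5.

For (1) it is enough to consider a point $p\in F$. Choose $B_i\ni p$ and $k_0\ge i$. For $k\ge k_0$, let $L_{j,k}\subseteq Z_{j,k}$ be the preimage of the partition from Proposition 4.2(1) that belongs to $B_i$. Let $O_{j,k}$ be the preimage of the side containing $\pi_k^{-1}(\overline{B_i})$. Then
$$O=(B_i\cap F)\cup\bigcup_{j,\ k\ge k_0}O_{j,k}$$
is an open neighborhood of $p$ with $\rho(O)\subseteq RB_i$. It is arbitrarily small if $B_i$ is small enough and $k_0$ is large enough. Its boundary lies in the closed set
$$S=F\cup\bigcup_{j,\ k\ge k_0}L_{j,k},$$
so it suffices to show that $\operatorname{ind}S\le\beta$.

At points of the clopen sets $L_{j,k}$ this is clear. By Proposition 4.2(1), the set $S\setminus F$ is a disjoint union of clopen subsets of $S$ whose diameters tend to zero. Let $W$ be an open neighborhood in $S$ of a point of $F$, and add to it all those clopen sets that meet it. The resulting open set is small if $W$ is small, and its boundary lies in $F$. Since $F$ is finite-dimensional and $\beta$ is infinite, we are done. ∎

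**Proposition 5.2.** The statement $(T_\alpha)$ holds for every infinite countable ordinal $\alpha$.

*Proof.* For $\alpha=\omega$ use the projection $Y\times\mathbb T^\gamma\to Y$. At larger limit ordinals use the continuity of $\tau$.

Let $\alpha=\beta+1$ and $\gamma\le\tau(\beta)+m$. Embed $Y$ into a torus, so that $F=Y\times\mathbb T^{m+1}$ is a closed subset of some $\mathbb T^M$ with $M\ge 2$. Let $c_1,\dots,c_{m+1}$ be the circle classes of the last $m+1$ coordinates. Let $Z$ be given by Lemma 5.1 with $n=1$.

If $v$ is a nonzero class on $Y$, then $vc_1\cdots c_{m+1}\ne0$ on $F$ by the Künneth formula. So the pullback of $vc_1\cdots c_m$ to $Z$ has order at least $\tau(\beta)$. By Observation 2.5(1), the pullback of $v$ has order at least $\tau(\beta)+m$. Hence the composition $Z\to F\to Y$ is $\gamma$-thick. ∎

**Remark 5.3.** It follows that the bound in Observation 2.2 is attained. Take $\gamma_k\nearrow\tau(\alpha)$ and the halo of $\gamma_k$-thick maps to a point whose domains have $\operatorname{ind}\le\alpha$. It has $\operatorname{ind}=\alpha$ and $\operatorname{Ind}=\tau(\alpha)$.

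The next space consists of $n$ links joined along tori. It can be cut along each of the $n-1$ joints by a finite-dimensional set, but among any $n$ consecutive cuts one has large dimension.

**Proposition 5.4.** Let $\omega<\alpha<\omega_1$, $\gamma<\tau(\alpha)$, and $n\ge1$. There are a compactum $Z$ with $\operatorname{ind}Z\le\alpha$ and a map $t\colon Z\to I$ with the following properties.

1. Let $J\subseteq I$ be a nondegenerate closed interval with endpoints in $\frac1n\mathbb Z$, and let $J^\circ$ be its interior in $I$. Then there is an open set $O$ with finite-dimensional boundary such that $t^{-1}(J^\circ)\subseteq O\subseteq t^{-1}(J)$.
2. Let $f\colon Z\to I$ be $0$ on $t^{-1}(0)$ and $1$ on $t^{-1}(1)$. Then for some $j\in\{1,\dots,n\}$, every partition between $\{f\le(j-1)/n\}$ and $\{f\ge j/n\}$ has $\operatorname{Ind}\ge\gamma$.

*Proof.* Choose an infinite $\beta<\alpha$ and $m\in\omega$ with $\gamma\le\tau(\beta)+m$. Put
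$$T=\mathbb T^{n(m+1)},\qquad F=I\times T,\qquad F_j=\Big[\tfrac{j-1}n,\tfrac jn\Big]\times T.$$
We view $I$ as an arc in $\mathbb T$, so that $F$ lies in a torus. Let $Z$ be given by Lemma 5.1, and let $t$ be the first coordinate of $\rho$. For (1), let $O$ consist of $J^\circ\times T$ and all pieces $Z_{j,k}$ with $F_j\subseteq J\times T$. This set is open and its boundary lies in $F$.

Suppose that (2) fails, so that for each $j$ there is a corresponding partition $L_j$ with $\operatorname{Ind}L_j<\gamma$. Put
$$A_j=F_j\cap\{f\le(j-1)/n\},\qquad A_j'=F_j\cap\{f\ge j/n\},$$
and let $e_j=e(A_j,A_j')$, a class on $F_j$. Divide the coordinate circle classes of $T$ into $n$ groups of size $m+1$, and let $u_j$ be the product of the $j$-th group.

We claim that $e_ju_j=0$. For large $k_0$, the trace of $L_j$ on $Z'=F_j\cup\bigcup_{k\ge k_0}Z_{j,k}$ is a partition between the preimages of $A_j$ and $A_j'$ in $Z'$. Write $u_j=c_1\cdots c_{m+1}$ and suppose that $e_ju_j\ne0$. By Lemma 5.1(2), the pullback of $e_jc_1\cdots c_m$ to $Z'$ has order at least $\tau(\beta)$. So the pullback of $e_j$ has order at least $\tau(\beta)+m\geq\gamma$. Lemma 2.6 gives $\operatorname{Ind}(L_j\cap Z')\ge\gamma$, a contradiction.

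Up to sign, $e_ju_j$ is the coboundary of the element of $H^*(A_j\cup A_j')$ that equals $0$ on $A_j$ and $u_j$ on $A_j'$. By the claim, this element extends to $F_j$. Hence in $H^*(F_j)$ we may write
$$u_j=x_j+y_j,\qquad x_j|A_j'=0,\qquad y_j|A_j=0.$$
We identify $H^*(F_j)$ with $H^*(T)$ by restricting to any slice $\{s\}\times T$. Then:

- $y_1=0$, because $\{0\}\times T\subseteq A_1$;
- $x_n=0$, because $\{1\}\times T\subseteq A_n'$;
- $x_jy_{j+1}=0$ for $1\le j<n$ by Observation 2.3, because $\{j/n\}\times T\subseteq A_j'\cup A_{j+1}$.

Every term in the expansion of $(x_1+y_1)\cdots(x_n+y_n)$ begins with $y_1$, ends with $x_n$, or contains some $x_jy_{j+1}$. So $u_1\cdots u_n=0$. This is a contradiction, since this product generates the top cohomology of $T$. ∎

**Theorem 5.5.** Let $\alpha$ be an infinite countable ordinal. There are compacta $X_h$, $h\in\omega^\omega$, with $\operatorname{ind}X_h\le\alpha$ and the following property. For every space $U$ with $\operatorname{Ind}U\le\tau(\alpha)$ there is $g\in\omega^\omega$ such that whenever $X_h$ embeds into $U$, we have $h(N)<g(N)$ for almost all $N$. In particular, this applies to every compactum $U$ with $\operatorname{ind}U\le\alpha$.

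*Proof.* The last sentence follows from Observation 2.2. The case $\alpha=\omega$ is contained in Theorem 3.4, so let $\alpha>\omega$. Fix a strictly increasing sequence $\gamma_k\nearrow\tau(\alpha)$. Let $t_N\colon Z_N\to I$ be given by Proposition 5.4 for $\gamma=\gamma_{h(N)}$ and $n=2^N$, and let $X_h$ be the halo of these maps.

The pieces have $\operatorname{ind}\le\alpha$. A point of $I$ has arbitrarily small neighborhoods of the form $J^\circ\cup\bigcup_{N\ge N_0}O_N$, where $J$ has dyadic rational endpoints and the sets $O_N$ come from Proposition 5.4(1). The boundary of such a neighborhood lies in a halo over the finite set $J\setminus J^\circ$ with finite-dimensional pieces. Thus it has $\operatorname{ind}\le\omega<\alpha$, and $\operatorname{ind}X_h\le\alpha$.

Let $(f_i)$ be a separating sequence of $U$. Choose $g(N)$ so that for all $i\le N$ and $1\le j\le2^N$ there is a partition in $U$ between $\{f_i\le(j-1)2^{-N}\}$ and $\{f_i\ge j2^{-N}\}$ with $\operatorname{Ind}<\gamma_{g(N)}$.

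Suppose that $X_h\subseteq U$. Some $f_i$ is $0$ near the endpoint $0$ of $I\subseteq X_h$ and $1$ near the endpoint $1$. For almost all $N$ we have $N\geq i$, and $f_i$ is $0$ on $t_N^{-1}(0)$ and $1$ on $t_N^{-1}(1)$. By Proposition 5.4(2), one of the chosen partitions meets $Z_N$ in a set with $\operatorname{Ind}\ge\gamma_{h(N)}$. Hence $h(N)<g(N)$. ∎

## 6 Universal families

It remains to bound the size of universal families from above. We store all compacta of a given dimension in the sections of one $G_\delta$ set, in the spirit of Pol's universal sets [13]. The index space is made zero-dimensional by pulling back to the Baire space, as for the Polish compositions of [1, Section 2].

Let $Q$ be the Hilbert cube, and let $d$ denote either $\operatorname{ind}$ or $\operatorname{Ind}$.

**Proposition 6.1.** For $-1\le\alpha<\omega_1$ there are a zero-dimensional Polish space $\Sigma_\alpha$ and a $G_\delta$ set $P_\alpha\subseteq Q\times\Sigma_\alpha$ with the following properties.

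1. For every compact $X\subseteq Q$ with $d(X)\le\alpha$ there is $b\in\Sigma_\alpha$ such that $X\times\{b\}\subseteq P_\alpha$.
2. Every compact subset $K$ of $P_\alpha\times\omega^\omega$ has $d(K)\le\alpha$.

*Proof.* Let $\Sigma_{-1}$ be a point and $P_{-1}=\emptyset$. For $\alpha\ge0$, let $\Sigma_{<\alpha}$ and $P_{<\alpha}\subseteq Q\times\Sigma_{<\alpha}$ be the topological sums of the spaces already constructed. Put $\Sigma_\alpha=(\omega^\omega\times\Sigma_{<\alpha})^\omega$.

Fix a continuous surjection of $\omega^\omega$ onto the Banach space $C(Q)$. Every $b\in\Sigma_\alpha$ then determines functions $f_i^b\in C(Q)$ and points $b_i\in\Sigma_{<\alpha}$, for $i\in\omega$, which depend continuously on $b$. Fix also pairs $(A_i,A_i')$, $i\in\omega$, of disjoint closed subsets of $Q$ such that any two disjoint closed sets lie in the respective interiors of one of these pairs.

Let $(x,b)\in P_\alpha$ if the following conditions hold.

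- For every $i$, we have $f_i^b(x)\ne0$ or $(x,b_i)\in P_{<\alpha}$.
- If $d=\operatorname{Ind}$: for every $i$, we have $f_i^b>0$ on $A_i$ and $f_i^b<0$ on $A_i'$.
- If $d=\operatorname{ind}$: for every rational $\varepsilon>0$ there is $i$ such that $f_i^b(x)>0$ and $f_i^b<0$ outside the open $\varepsilon$-ball around $x$.

These are $G_\delta$ conditions.

(1) Let $A,A'\subseteq Q$ be disjoint closed sets, and let $L$ be a partition in $X$ between their traces. By the Tietze theorem there is $f\in C(Q)$, positive on $A$ and negative on $A'$, with $X\cap f^{-1}(0)=L$. If $d(L)<\alpha$, then by induction $L$ lies in a section of $P_{<\alpha}$.

For $d=\operatorname{Ind}$ we apply this to each pair $(A_i,A_i')$. For $d=\operatorname{ind}$ we apply it to points of $X$ and the complements of their $\varepsilon$-balls. By compactness, finitely many of the resulting functions, obtained from a smaller radius, suffice for each $\varepsilon$. In both cases the countably many functions and sections are coded by a suitable $b$.

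(2) Put $D=\Sigma_\alpha\times\omega^\omega$, so $K\subseteq Q\times D$. Let $K_i$ be the set of points $(x,b,s)\in K$ with $f_i^b(x)=0$. The map $(x,b,s)\mapsto((x,b_i),(b,s))$ embeds $K_i$ into $P_{<\alpha}\times D$. The image is compact, so it meets only finitely many summands, and $D$ embeds into $\omega^\omega$. Hence $d(K_i)<\alpha$ by induction.

For $d=\operatorname{ind}$, consider the sets $\{(x,b,s)\in K: f_i^b(x)>0,\ (b,s)\in D'\}$ with $D'\subseteq D$ clopen. They form a base of $K$, and their boundaries lie in the sets $K_i$.

For $d=\operatorname{Ind}$, let $E,E'\subseteq K$ be disjoint closed sets. By compactness, the projection of $K$ to $D$ is covered by finitely many disjoint clopen sets $D_l$ such that over $D_l$ the sections of $E$ and $E'$ lie in $A_{i_l}$ and $A'_{i_l}$, for some $i_l$. The disjoint union of the sets $K_{i_l}\cap(Q\times D_l)$ is a partition between $E$ and $E'$ with $\operatorname{Ind}<\alpha$. ∎

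Together with the previous sections this gives the main result.

**Theorem 6.2.** For every infinite countable ordinal $\alpha$,
$$u(\mathcal K(\operatorname{ind},\alpha))=u(\mathcal K(\operatorname{Ind},\alpha))=\mathfrak d.$$
In particular, neither class has a universal element.

*Proof.* Theorems 3.4 and 5.5 assign a function $g$ to every member of a universal family. Every $X_h$ embeds into some member, so these functions form a dominating family. Hence $u\ge\mathfrak d$.

Conversely, fix a complete metric on the Polish space $P_\alpha$ and a dense sequence $(p_i)$ in it. For $g\in\omega^\omega$ the set
$$K_g=\bigcap_{N\in\omega}\ \bigcup_{i\le g(N)}\overline B(p_i,2^{-N})$$
is compact, so it belongs to $\mathcal K(d,\alpha)$ by Proposition 6.1(2). Let $g$ range over a family of size $\mathfrak d$ that is cofinal in $\omega^\omega$ for the pointwise order. Then every compact subset of $P_\alpha$ lies in some $K_g$. By Proposition 6.1(1), these sets form a universal family. ∎

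**Corollary 6.3.** For every infinite countable ordinal $\alpha$, the class of all separable metrizable spaces with $\operatorname{Ind}\le\alpha$ has $u=\mathfrak d$, and so it has no universal element.

*Proof.* Theorem 3.4 does not assume that $U$ is compact, which gives the lower bound. By Luxemburg's theorem [8], every space with $\operatorname{Ind}\le\alpha$ has a metrizable compactification with $\operatorname{Ind}\le\alpha$. So the upper bound follows from Theorem 6.2. ∎

For limit ordinals, examples of the following kind were given by Luxemburg [8].

**Corollary 6.4.** For every infinite countable ordinal $\alpha$ there is a separable metrizable space with $\operatorname{ind}=\alpha$ that has no metrizable compactification with $\operatorname{ind}=\alpha$.

*Proof.* Take Pol's universal space for $\operatorname{ind}\le\alpha$ [13]. It has $\operatorname{ind}=\alpha$ by Remark 5.3. A compactification of the same dimension would be a universal element of $\mathcal K(\operatorname{ind},\alpha)$. ∎

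By Theorem 6.2, a compactum containing a copy of every member of $\mathcal K(d,\alpha)$ cannot have $d\le\alpha$. Our arguments do not show how much larger its dimension must be.

**Question 6.5.** Let $\alpha$ be an infinite countable ordinal and let $d$ be $\operatorname{ind}$ or $\operatorname{Ind}$. Is there a compactum $U$ with $d(U)=\alpha+1$ that contains a copy of every compactum $X$ with $d(X)\le\alpha$?
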